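\documentclass[12pt]{amsproc}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\numberwithin{equation}{section}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Cen}{\mathrm{C}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}

\title[Strong conciseness via local constancy]{Strong conciseness via
  locally constant word maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Suppose that a group word $w$ has fewer than $2^{\aleph_0}$ values
  in a profinite group~$G$.  Detomi, Klopsch and Shumyatsky proved
  that the verbal subgroup $w(G)$ is finite if $w$ is a multilinear
  commutator word, and also if $w$ is arbitrary and $G$ is nilpotent.

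  We give short elementary proofs of both theorems.  In each case we
  show that the word map, which must be constant on some non-empty
  open set, is locally constant everywhere.  For multilinear
  commutator words we consider a hypothetical exceptional point of
  smallest support.  For nilpotent groups a single induction on finite
  differences replaces the theory of parametrised words and all
  accompanying reductions.
\end{abstract}

\maketitle

%%%%%

\section{Introduction}

A group word $w = w(x_1,\ldots,x_r)$ determines, for each profinite
group~$G$, a continuous map $w \colon G^r \to G$.  We denote its image
by $G_w$ and the closed subgroup generated by this image by~$w(G)$.
Following~\cite{DKS}, we call $w$ \emph{strongly concise} in a class of
profinite groups if all groups $G$ in the class satisfy
\[
\lvert G_w \rvert < 2^{\aleph_0} \quad \Longrightarrow \quad
\lvert w(G) \rvert < \infty .
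\]
When no class is named, the class of all profinite groups is meant.

The notion descends from P.~Hall's question whether a word with
finitely many values in a group always has a finite verbal subgroup,
which Ivanov~\cite{Iv89} answered in the negative.  Detomi, Morigi and
Shumyatsky~\cite{DMS16} studied words with countably many values in a
profinite group.  Subsequently Detomi, Klopsch and
Shumyatsky~\cite{DKS} conjectured that all words are strongly concise,
and they obtained the following two theorems.

\begin{thm} \label{thm:mcw}
  Let $w$ be a multilinear commutator word and let $G$ be a profinite
  group with $\lvert G_w \rvert < 2^{\aleph_0}$.  Then $w(G)$ is
  finite.
\end{thm}

\begin{thm} \label{thm:nilp}
  Let $w$ be any group word and let $G$ be a nilpotent profinite group
  with $\lvert G_w \rvert < 2^{\aleph_0}$.  Then $w(G)$ is finite.
\end{thm}

Detomi~\cite{De23} extended Theorem~\ref{thm:nilp} to virtually
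nilpotent groups.  Shumyatsky~\cite{Sh24} reached the same conclusion
for profinite groups with dense FC-centre, and de las Heras and
Zozaya~\cite{HZ25} did so for profinite linear groups and for
profinite groups with a dense virtually abelian-by-polycyclic
subgroup.

Our purpose is to give simpler proofs of Theorems~\ref{thm:mcw}
and~\ref{thm:nilp}.  The larger saving occurs in
Theorem~\ref{thm:nilp}.  Its proof in~\cite{DKS} passes to commutator
words, then to pro-$p$ groups, and then, by a theorem on verbal width,
to the case where $w(G)$ is central of exponent~$p$.  It also requires
a calculus of parametrised words, with a length function and a
recursively defined class of `friendly products'.  We retain one idea
from that calculus, namely that translating the argument of a word map
produces an error term of lower complexity.  We express it by the
tautology
\begin{equation} \label{equ:shift}
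  f(xa) = f(x) \cdot \Delta_a f(x), \qquad \text{where} \quad
  \Delta_a f(x) = f(x)^{-1} f(xa).
\end{equation}
If $f$ has fewer than $2^{\aleph_0}$ values, then so does
$\Delta_a f$.  If $\Delta_a f$ is locally constant, then
\eqref{equ:shift} transports local constancy of $f$ from $x$ to~$xa$.
A word map on a nilpotent group becomes trivial after boundedly many
differences, so induction applies.  The same induction shows that the
values of the word have finite order.

For Theorem~\ref{thm:mcw} we stay closer to~\cite{DKS}.  We use the
same two facts about commutators, for which we include short proofs,
and we likewise release the variables one at a time.  Working near a
single point lets us dispense with the construction of subgroups
indexed by subsets and transversals.  We also do not need Wilson's
conciseness theorem~\cite{Wi74}, on which the proof in~\cite{DKS}
depends.

\smallskip

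\noindent \emph{Notation and Organisation.}  We write
$x^y = y^{-1}xy$ and $[x,y] = x^{-1}x^y$, and $\gamma_k(F)$ denotes
the $k$th lower central subgroup of~$F$.  The symbol $G^r$ always
stands for a direct power.  For $P \subseteq G^r$ we put
$P_w = \{ w(\bg) \mid \bg \in P \}$.

Section~\ref{sec:prelim} contains a topological lemma and the two
textbook results that we quote in the proofs of the theorems.
Theorem~\ref{thm:mcw} is proved in Section~\ref{sec:mcw} and
Theorem~\ref{thm:nilp} in Section~\ref{sec:nilp}, where we also recover
Detomi's extension.  These two sections are independent of each other.

%%%%%

\section{Preliminaries} \label{sec:prelim}

For a map $f$ defined on a topological space, let $\cO(f)$ be the set
of points that have a neighbourhood on which $f$ is constant.  Our
starting point is the Cantor set argument of
\cite[Proposition~2.1]{DKS}.

\begin{lemma} \label{lem:dense}
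  Let $f \colon X \to Y$ be a continuous map of profinite spaces with
  $\lvert f(X) \rvert < 2^{\aleph_0}$.  Then $\cO(f)$ is dense in~$X$.
\end{lemma}

\begin{proof}
  Otherwise some non-empty clopen set $A \subseteq X$ misses~$\cO(f)$.
  On each non-empty clopen set $B \subseteq A$ the map $f$ takes two
  different values, so $B$ contains two non-empty clopen sets with
  disjoint images.  Splitting repeatedly, starting from~$A$, we attach
  a descending chain of non-empty clopen sets to each infinite binary
  sequence.  The intersections of these chains are non-empty, by
  compactness, and they have pairwise disjoint images.  Thus
  $\lvert f(X) \rvert \ge 2^{\aleph_0}$, a contradiction.
\end{proof}

We use the following standard facts about abstract groups.

\begin{enumerate}
\item[(B)] If $U$ and $V$ are normal subgroups of a group such that
  $U/\Cen_U(V)$ and $V/\Cen_V(U)$ are finite, then $[U,V]$ is finite.
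  This is Baer's form of Schur's theorem; see~\cite[14.5.2]{Ro96}.
\item[(T)] The elements of finite order in a nilpotent group form a
  locally finite normal subgroup; see~\cite[Section~5.2]{Ro96}.
\end{enumerate}

%%%%%

\section{Multilinear commutator words} \label{sec:mcw}

A \emph{multilinear commutator word} is either a single variable or a
commutator $[u,v]$ of two multilinear commutator words in disjoint
sets of variables.  In this section $w = w(x_1,\ldots,x_r)$ is such a
word, involving all of $x_1, \ldots, x_r$.  Note that $w(\bg)$ lies in
every normal subgroup that contains an entry of~$\bg$.

The first two lemmas hold in any group~$G$, for any index
$i \in \{1,\ldots,r\}$.  They are versions of results of Detomi,
Morigi and Shumyatsky, \cite[Lemmas~2.4 and~2.5]{DMS-cos} and
\cite[Lemma~4.1]{DMS-nil}; compare \cite[Corollaries~3.1
and~3.2]{DKS}.

\begin{lemma} \label{lem:delete}
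  Let $H \trianglelefteq G$, let
  $P = g_1H \times \cdots \times g_rH$, and let $P'$ arise from $P$ by
  replacing the $i$th factor with~$H$.  If $w$ is constant on~$P$,
  then $w = 1$ on~$P'$.
\end{lemma}

\begin{proof}
  It suffices to show, without assuming that $w$ is constant, that for
  every $z \in P'_w$ there exists $s \in P_w$ with $sz \in P_w$.
  Observe that $P'_w \subseteq H$ and that $P_w$ is invariant under
  conjugation by~$H$.

  The case $r=1$ is clear.  Let $w = [u,v]$ and split
  $P = Q \times R$ accordingly.  If $x_i$ occurs in~$u$, then
  $z = [h,b]$ with $h \in Q'_u \subseteq H$ and $b \in R_v$.
  Induction provides $a \in Q_u$ with $ah \in Q_u$.  Since
  \[
  [ah,b] = [a,b]^h \, z,
  \]
  we can take $s = [a,b]^h$.  If $x_i$ occurs in~$v$, then similarly
  $z = [b,h]$ with $b \in Q_u$, $h \in H$ and $a, ah \in R_v$ for
  some~$a$.  Since
  \[
  [b,ah] = z \, [b,a]^h = [b,a]^{hz^{-1}} z,
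  \]
  we can take $s = [b,a]^{hz^{-1}}$.
\end{proof}

\begin{lemma} \label{lem:independent}
  Let $H, N_1, \ldots, N_r \trianglelefteq G$ with $H \le N_i$, and put
  $N = N_1 \times \cdots \times N_r$.  Suppose that $w(\bg) = 1$ for
  all $\bg \in N$ with $g_i \in H$.  Then, for every $\bg \in N$,
  multiplying $g_i$ by an element of $H$ does not change~$w(\bg)$.
\end{lemma}

\begin{proof}
  If $r=1$, then $H=1$.  Let $w = [u,v]$ and split $N = Q \times R$
  accordingly.  As $[u,v] = [v,u]^{-1}$, we may assume that $x_i$
  occurs in~$u$.  The subgroup $C = \Cen_G(R_v)$ is normal, and the
  hypothesis holds for $u$ in~$G/C$.  By induction, the change in
  $g_i$ alters the value of $u$ only by a factor from~$C$.  This does
  not affect its commutators with elements of~$R_v$.
\end{proof}

From now on $G$ is profinite, and $\cO = \cO(w) \subseteq G^r$.  For
every closed subset $K$ of $G^r$ contained in~$\cO$, there is an open
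normal subgroup $H$ of $G$ such that
\begin{equation} \label{equ:uniform}
  w(\bx\bh) = w(\bx) \qquad
  \text{for all $\bx \in K$ and $\bh \in H^r$.}
\end{equation}
Indeed, cover $K$ by finitely many cosets $\bx_j H_j^{\,r}$ on which
$w$ is constant, with $H_j$ open and normal in~$G$, and take
$H = \bigcap_j H_j$.

\begin{prop} \label{pro:mcw}
  If $\lvert G_w \rvert < 2^{\aleph_0}$, then $\cO = G^r$.
\end{prop}

\begin{proof}
  Suppose not, and choose $\bg \notin \cO$ whose support
  $I = \{ i \mid g_i \ne 1 \}$ has the least possible size~$k$.  The
  tuples with fewer than $k$ non-trivial entries form a closed,
  possibly empty, set $K \subseteq \cO$.  Each of them has a trivial
  entry, so $w = 1$ on~$K$.  Choose $H$ as in~\eqref{equ:uniform}.
  Then $w(\bx) = 1$ whenever fewer than $k$ entries of $\bx$ lie
  outside~$H$.  Hence Lemma~\ref{lem:independent} applies to each
  $i \in I$, with $N_j = G$ for $j \in I$ and $N_j = H$ for
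  $j \notin I$.  It shows that, on the open set $\bg H^r$, the map $w$
  is independent of the entries indexed by~$I$.

  By Lemma~\ref{lem:dense}, there exists
  $\bb \in \cO \cap \bg H^r$.  By the independence just proved, we
  remain in $\cO$ on replacing $b_i$ with $g_i$ for all $i \in I$.  By
  Lemma~\ref{lem:delete}, we still remain in $\cO$ on replacing the
  other entries, one after another, with~$1$.  The resulting tuple
  is~$\bg$, a contradiction.
\end{proof}

The last step follows the classical pattern for deducing finiteness
theorems from~(B); compare \cite[Section~14.5]{Ro96}.

\begin{proof}[Proof of Theorem~{\rm\ref{thm:mcw}}]
  We use induction on~$r$.  By Proposition~\ref{pro:mcw}, some open
  normal subgroup $H$ satisfies \eqref{equ:uniform} with $K = G^r$.
  If $r=1$, then $H=1$ and $G$ is finite.

  Let $w = [u,v]$, and put $U = u(G)$ and $V = v(G)$.  If $a$ and $a'$
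  are the values of $u$ at two tuples that agree modulo~$H$, then
  $[a,b] = [a',b]$ for all $b \in G_v$.  Equivalently, $a \equiv a'$
  modulo the closed normal subgroup $\Cen_G(G_v) = \Cen_G(V)$.  Thus
  $u$ has finitely many values in $G/\Cen_G(V)$, and $U/\Cen_U(V)$ is
  finite by induction.  By symmetry, $V/\Cen_V(U)$ is finite.  Now (B)
  shows that $[U,V]$ is a finite subgroup, and it contains~$G_w$.
\end{proof}

%%%%%

\section{Nilpotent groups and finite differences} \label{sec:nilp}

Let $f \colon X \to G$ be a map between groups.  For $a \in X$, define
$\Delta_a f \colon X \to G$ as in~\eqref{equ:shift}.  Following
Leibman~\cite{Le02}, we call $f$ \emph{polynomial} if there is an
integer $n \ge 0$ such that
\begin{equation} \label{equ:poly}
  \Delta_{a_n} \cdots \Delta_{a_1} f = 1 \qquad
  \text{for all $a_1, \ldots, a_n \in X$.}
\end{equation}
For $n = 0$ this means that $f$ is constant with value~$1$.

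The next lemma is a special case of Leibman's theorem that polynomial
maps into a nilpotent group form a group.  We prove it directly, by a
device that goes back to G.~Higman: a word that is killed by deleting
any one of $n$ disjoint sets of variables lies in the $n$th lower
central subgroup; compare \cite[Chapter~3, Section~3]{Ne67}.

\begin{lemma} \label{lem:poly}
  If $G$ is a nilpotent group, then every word map
  $w \colon G^r \to G$ is polynomial.
\end{lemma}

\begin{proof}
  Choose $n \ge 1$ with $\gamma_n(G) = 1$.  Let $F$ be the free group
  on the entries of $r$-tuples $\bx, \by_1, \ldots, \by_n$, and
  consider the word
  \[
  d = (\Delta_{\by_n} \cdots \Delta_{\by_1} w)(\bx) \in F.
  \]
  It suffices to show that $d \in \gamma_n(F)$.  Let $\pi_j$ be the
  endomorphism of $F$ that sends the entries of $\by_j$ to $1$ and
  fixes the other generators.  Then $\pi_j(d) = 1$, because a
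  difference with trivial increment is trivial, and so are all further
  differences.

  Suppose that $d \in \gamma_k(F)$, where $1 \le k < n$.  The $\pi_j$
  induce commuting endomorphisms of the abelian group
  $A = \gamma_k(F)/\gamma_{k+1}(F)$, and
  \[
  \vartheta = (1-\pi_1) \cdots (1-\pi_n) \in \operatorname{End}(A)
  \]
  fixes the image of~$d$.  On the other hand, $A$ is generated by the
  images of the commutators $[z_1,\ldots,z_k]$ of free generators.  As
  $k<n$, each such commutator avoids some tuple~$\by_j$, so its image
  is killed by $1-\pi_j$.  Hence $\vartheta = 0$ and
  $d \in \gamma_{k+1}(F)$.  It follows that $d \in \gamma_n(F)$.
\end{proof}

\begin{prop} \label{pro:poly}
  Let $X$ and $G$ be profinite groups, with $G$ nilpotent, and let $T$
  be the abstract torsion subgroup of~$G$.  Let $f \colon X \to G$ be
  a continuous polynomial map with
  $\lvert f(X) \rvert < 2^{\aleph_0}$.  Then $f$ is locally constant,
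  and $f(X)$ is a finite subset of~$f(1)T$.
\end{prop}

\begin{proof}
  We use induction on the number $n$ in~\eqref{equ:poly}, the case
  $n=0$ being trivial.  For every $a \in X$, the continuous map
  $\Delta_a f$ takes its values in the set $f(X)^{-1} f(X)$, which has
  fewer than $2^{\aleph_0}$ elements.  By induction, $\Delta_a f$ is
  locally constant, and it is constant modulo~$T$.

  By Lemma~\ref{lem:dense}, the map $f$ is constant near some point
  $b \in X$.  The identity $f(xa) = f(x) \, \Delta_a f(x)$ shows that
  $f$ is constant near~$ba$.  Since $a$ is arbitrary, $f$ is locally
  constant, and $f(X)$ is finite by compactness.

  Fix $a \in X$ and put $z = \Delta_a f(1)$.  The same identity gives
  $f(a^m) \equiv f(1) z^m$ modulo $T$ for all $m \ge 0$.  As $f(X)$ is
  finite, some positive power of $z$ lies in~$T$.  Therefore $z \in T$
  and $f(a) = f(1) z \in f(1) T$.
\end{proof}

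\begin{proof}[Proof of Theorem~{\rm\ref{thm:nilp}}]
  By Lemma~\ref{lem:poly}, Proposition~\ref{pro:poly} applies to the
  word map $w \colon G^r \to G$.  Since $w(1,\ldots,1) = 1$, the set
  $G_w$ consists of finitely many elements of finite order.  By~(T),
  they generate a finite subgroup.
\end{proof}

The theorem of Detomi~\cite{De23} follows with little extra work.  For
this we quote Turner-Smith's theorem~\cite{Tu66}: if all quotients of
an abstract group $L$ are residually finite and $L_w$ is finite, then
$L_w$ generates a finite subgroup.

\begin{cor}
  If $G$ is a virtually nilpotent profinite group and $w$ is a word
  with $\lvert G_w \rvert < 2^{\aleph_0}$, then $w(G)$ is finite.
\end{cor}

\begin{proof}
  Let $N$ be an open nilpotent normal subgroup of~$G$.  Write
  $w = x_{i_1}^{e_1} \cdots x_{i_m}^{e_m}$ with $e_j = \pm 1$, and put
  $v = y_1^{e_1} \cdots y_m^{e_m}$.  Fix $\bg \in G^r$.  Moving the
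  entries of $\bg$ to the left, we obtain for $\bh \in N^r$
  \[
  w(\bg\bh) = w(\bg) \, v(\varphi(\bh)), \qquad \text{where} \quad
  \varphi(\bh) = (h_{i_1}^{\,t_1}, \ldots, h_{i_m}^{\,t_m})
  \]
  and $t_1, \ldots, t_m \in G$ do not depend on~$\bh$.  The map
  $\varphi \colon N^r \to N^m$ is a continuous homomorphism, so
  $\Delta_{\bh}(v \circ \varphi) = (\Delta_{\varphi(\bh)} v) \circ
  \varphi$.  Thus $v \circ \varphi$ is polynomial by
  Lemma~\ref{lem:poly}, and Proposition~\ref{pro:poly} shows that $w$
  has finitely many values on~$\bg N^r$.

  Hence $G_w$ is finite, and $G_w = L_w$ for some finitely generated
  abstract subgroup $L$ of~$G$.  All quotients of $L$ are virtually
  polycyclic and thus residually finite, so Turner-Smith's theorem
  applies.
\end{proof}

%%%%%

\begin{thebibliography}{99}

\bibitem{De23} E.~Detomi, \emph{A note on strong conciseness in
    virtually nilpotent profinite groups}, Arch. Math. (Basel)
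  \textbf{120} (2023), 115--121.

\bibitem{DKS} E.~Detomi, B.~Klopsch and P.~Shumyatsky, \emph{Strong
    conciseness in profinite groups}, J. Lond. Math. Soc. (2)
  \textbf{102} (2020), 977--993; arXiv:1907.01344.

\bibitem{DMS16} E.~Detomi, M.~Morigi and P.~Shumyatsky, \emph{On
    conciseness of words in profinite groups}, J. Pure Appl. Algebra
  \textbf{220} (2016), 3010--3015.

\bibitem{DMS-cos} E.~Detomi, M.~Morigi and P.~Shumyatsky, \emph{On
    profinite groups with commutators covered by countably many
    cosets}, J. Algebra \textbf{508} (2018), 431--444.

\bibitem{DMS-nil} E.~Detomi, M.~Morigi and P.~Shumyatsky, \emph{On
    profinite groups with word values covered by nilpotent subgroups},
  Israel J. Math. \textbf{226} (2018), 993--1008.

\bibitem{HZ25} I.~de las Heras and A.~Zozaya, \emph{Strong conciseness
    and equationally Noetherian groups}, arXiv:2502.07427.

\bibitem{Iv89} S.~V.~Ivanov, \emph{P.~Hall's conjecture on the
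    finiteness of verbal subgroups}, Izv. Vyssh. Uchebn. Zaved. Mat.
  (1989), no.~6, 60--70.

\bibitem{Le02} A.~Leibman, \emph{Polynomial mappings of groups},
  Israel J. Math. \textbf{129} (2002), 29--60.

\bibitem{Ne67} H.~Neumann, \emph{Varieties of groups},
  Springer-Verlag, New York, 1967.

\bibitem{Ro96} D.~J.~S.~Robinson, \emph{A course in the theory of
    groups}, second edition, Springer-Verlag, New York, 1996.

\bibitem{Sh24} P.~Shumyatsky, \emph{On profinite groups admitting a
    word with only few values}, arXiv:2401.15707.

\bibitem{Tu66} R.~F.~Turner-Smith, \emph{Finiteness conditions for
    verbal subgroups}, J. London Math. Soc. \textbf{41} (1966),
  166--176.

\bibitem{Wi74} J.~C.~R.~Wilson, \emph{On outer-commutator words},
  Canad. J. Math. \textbf{26} (1974), 608--620.

\end{thebibliography}

\end{document}
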